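# A short proof that the three relative higher indices coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubota proved that the relative higher indices of Chang–Weinberger–Yu and of Deeley–Goffeng both equal a relative Mishchenko–Fomenko index. We give a shorter proof, which uses no spectral sections, higher Atiyah–Patodi–Singer theory, unbounded Kasparov products or pseudodifferential calculus. We represent the index by a path of self-adjoint Fredholm operators and deform that path into three legs. The first is the Deeley–Goffeng boundary term, the second consists of invertible operators, and the third is the interior term.

## 1. Introduction

Let $\phi\colon\Lambda\to\Gamma$ be a homomorphism of countable groups, and let $(X,Y)$ be a finite CW pair with a map to $(B\Gamma,B\Lambda)$. There are three constructions of a relative higher index map
$$KO_*(X,Y)\longrightarrow KO_*(C^*_{\max}(\Gamma,\Lambda)).$$
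Chang, Weinberger and Yu [CWY] use localization algebras. Deeley and Goffeng [DG] use an index on a manifold with a cylindrical end, corrected by a boundary term. Kubota [K] uses the Kasparov product with a relative Mishchenko bundle.

**Theorem** (Kubota [K, Theorem 4.1]). *In every degree, in real and in complex K-theory,*
$$\mu^{\rm CWY}_*=\mu^{\rm MF}_*=\mu^{\rm DG}_* .$$

**Previous results.** Deeley and Goffeng compared their map with $\mu^{\rm CWY}$ under additional hypotheses and left the general case open. Schick and Seyedhosseini [SS], and more concisely Seyedhosseini [S], treated boundaries of positive scalar curvature, using a different completion. In that case there is no boundary term. Kubota's is the only proof of the full theorem that I know.

The harder half of his proof is $\mu^{\rm MF}=\mu^{\rm DG}$. It uses the spectral sections and higher APS theory of Leichtnam–Piazza [LP] to find a special boundary perturbation whose interior index vanishes. It then runs three homotopies of rescaled operators and computes an unbounded Kasparov product. Other perturbations are covered by the theorem of [DG] that $\mu^{\rm DG}$ does not depend on this choice.

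**What is new.** The contribution of this paper is the proof.

- Sections 4 and 5 replace that whole argument by a deformation of a path and one lemma about operators on the real line. The new argument applies directly to every bounded perturbation that makes the boundary operator invertible. Independence of the perturbation becomes a corollary.
- Section 3 proves $\mu^{\rm CWY}=\mu^{\rm MF}$. The operator used there, and the idea of comparing both maps with it, are Kubota's. We shorten the comparison by removing his auxiliary mapping cone, homotopy and principal symbol argument.

No result of [K] is assumed. Expressing an index as a spectral flow goes back to Atiyah and Singer [AS]. Our deformation was suggested by the domain-wall description of the numerical APS index [F+]. The zero mode in Section 4 is that of Jackiw and Rebbi [JR].

## 2. Definitions and standard tools

### 2.1. Setting

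We use real C\*-algebras and write $K$ for $KO$. For the complex case, replace "$8n$-dimensional spin" by "even-dimensional spin$^c$"; nothing else changes. Put $A=C^*_{\max}\Lambda$, $B=C^*_{\max}\Gamma$ and
$$C\phi=\{(a,b)\in A\oplus C_0([0,1),B): b_0=\phi(a)\}.$$
Let $\psi\colon C_0((0,1),B)\to C\phi$ be the inclusion. Until Section 6 we work in degree zero, where the target group is $K_0(C^*_{\max}(\Gamma,\Lambda))=K_{-1}(C\phi)$.

Fix a geometric cycle: a compact $8n$-dimensional spin manifold $M$ with boundary $N$, a map $(M,N)\to(X,Y)$, and a vector bundle $E$ on $M$. Let $Z=M\cup(N\times[0,\infty))$, with product structures on the end. Let $r$ be the coordinate along the end, extended by $0$ on $M$.

Let $S$ be the spinor bundle twisted by $E$, with grading $\gamma$ and Dirac operator $D$. On the end,
$$D=d+P\tau,\qquad d=\begin{pmatrix}0&\partial_r\\-\partial_r&0\end{pmatrix},\quad \tau=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$
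where $P$ is the Dirac operator of $N$. The operators $d,\tau,\gamma$ anticommute pairwise.

Let $V\to Z$ and $W\to N\times\mathbb R$ be the flat Mishchenko bundles, with fibres $B$ and $A$. Over the end, $V=W\otimes_\phi B$. Twisting by them gives operators $D_V,D_W,P_V,P_W$.

### 2.2. Dirac operators

These Dirac operators are regular and self-adjoint, with locally compact resolvents. They have unit propagation speed: $e^{iuD}\xi$ is supported within distance $|u|$ of $\operatorname{supp}\xi$ and depends only on the operator there (see [HPS]). For $t\ge1$ put
$$\chi_t(x)=\frac2\pi\int_0^1(1-u)\frac{\sin(ux/t)}{u}\,du .$$
This function is odd, strictly increasing, and tends to $\pm1$ at $\pm\infty$. Let $D',D''$ be bounded self-adjoint perturbations of one Dirac operator. We use three standard facts.

- **(D1)** If $F=\chi_t(D')$ and $g$ is a continuous function vanishing at infinity, then $[F,g]$ and $g(1-F^2)$ are compact [BJ].
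- **(D2)** By Duhamel's formula, $\|\chi_t(D')g-g\chi_t(D'')\|\le t^{-1}\|D'g-gD''\|$ for bounded Lipschitz $g$.
- **(D3)** The operator $\chi_t(D)$ has propagation at most $1/t$. For large $t$, twisting $D$ by a flat bundle replaces $\chi_t(D)$ by the operator that equals $\chi_t(D)\otimes1$ in flat local trivializations.

### 2.3. Classes in $K_{-1}$

For an open interval $I$, the Bott class $\beta\in K_{-1}(C_0(I))$ is the ungraded Kasparov cycle given by an increasing homeomorphism $I\to(-1,1)$. The *class* of a $*$-homomorphism $\Phi\colon C_0(-\delta,\delta)\to R$ is
$$[\Phi]=\Phi_*\beta\in K_{-1}(R).$$
It is unchanged by homotopy and by shrinking $\delta$, and it is additive over orthogonal homomorphisms. When $R$ is the algebra of compact operators on a Hilbert module, we send $[\Phi]$ to the K-theory of the coefficient algebra.

An ungraded Kasparov cycle, that is, a self-adjoint $T$ with $1-T^2$ compact, has the same class as the homomorphism $f\mapsto f(T)$ on $C_0(-1,1)$. Both are the boundary class of the projection $(1+T)/2$ in the Calkin algebra.

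**Cone modules.** Let $H_A,H_B$ be Hilbert modules over $A,B$, with $H_B=(H_A\otimes_\phi B)\oplus H'$. Their *cone module* is the Hilbert $C\phi$-module
$$\{(\xi^A,\xi_s)\in H_A\oplus C_0([0,1),H_B):\ \xi_0=\xi^A\otimes1\}.$$
Its compact operators are the pairs $(k^A,k_s)\in\mathbb K(H_A)\oplus C_0([0,1),\mathbb K(H_B))$ with $k_0=(k^A\otimes1)\oplus0$. Indeed, both algebras contain the ideal $C_0((0,1),\mathbb K(H_B))$, with quotient $\mathbb K(H_A)$. Compact maps between cone modules have the same description. We need two examples:

- $\mathcal H$, the cone module of $L^2(N\times[0,\infty),S\otimes W)$ and $L^2(Z,S\otimes V)$;
- $\mathcal N$, the cone module of $L^2(N,S^+\otimes W)$ and $L^2(N,S^+\otimes V)$.

**Relative paths.** A *relative path* is a pair $(T^A;T_s)$ of bounded self-adjoint Fredholm operators on $H_A$ and $H_B$, with $T_s$ norm-continuous in $s\in[0,1]$, such that
$$T_0=(T^A\otimes1)\oplus(\text{invertible}),\qquad T_1\text{ is invertible}.$$
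For small $\delta$, the map $f\mapsto(f(T^A),f(T_s))$ sends $C_0(-\delta,\delta)$ to the compact operators on the cone module. So a relative path has a homotopy-invariant class in $K_{-1}(C\phi)$. In the same way, a path on $H_B$ with two invertible ends has a class in $K_{-1}(C_0((0,1),B))$.

### 2.4. The product formula

On a module graded by $\gamma$, let $F$ be odd and self-adjoint, and let $\rho$ be an even self-adjoint contraction. Define
$$T(\rho,F)=\rho\gamma+\sigma F\sigma,\qquad \sigma=(1-\rho^2)^{1/4}.$$
This is norm-continuous in $(\rho,F)$, and $T(\pm1,F)=\pm\gamma$. If $F$ and $\rho$ commute modulo a closed ideal, then modulo that ideal
$$T(\rho,F)^2\equiv 1-(1-\rho^2)(1-F^2).\tag{1}$$
If $\|F\|\le1$, the right side is at least $F^2$ in the quotient.

We use the following textbook formula [B, 18.3.3 and 18.10.1], whose proof is the same over $\mathbb R$ and $\mathbb C$.

> **Product formula.** Let $(\mathcal E,\rho)$ be an ungraded cycle for $K_{-1}(R)$ with $\|\rho\|\le1$. Let $(H,F)$ be a graded cycle for $KK(R,R')$ with $F=F^*$. For $\xi\in\mathcal E$ write $\Theta_\xi\eta=\xi\otimes\eta$. There is an odd self-adjoint operator $G$ on $\mathcal E\otimes_RH$ such that every $G\Theta_\xi-\Theta_\xi F$ is compact; it is called an *$F$-connection*. For any such $G$, the operator $T(\rho,G)$ represents the Kasparov product.

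This is the formula $F_1\hat\otimes1+((1-F_1^2)^{1/2}\hat\otimes1)G$ of [B] with the Clifford generator suppressed. We have symmetrized it, using that $[G,\sigma]$ is compact.

Taking $(\mathcal E,\rho)=(C_0(0,1),2s-1)$ gives the suspension formula
$$[\,s\mapsto T(2s-1,F)\,]=\beta\otimes\operatorname{ind}F.\tag{2}$$
It holds for every odd self-adjoint Fredholm contraction $F$, since $F$ can be deformed through odd functions of itself until $1-F^2$ is compact. It also holds for multipliers of a nonseparable algebra, by naturality from a separable subalgebra.

### 2.5. The three maps

We recall the definitions as formulated in [K, §§2–3].

**Mishchenko–Fomenko.** Put
$$\rho_s(r)=\min\{1,\ 2s-1+2\max(r-1,0)\},\qquad 0\le s\le1 .$$
Thus $\rho_s=2s-1$ for $r\le1$, $\rho_s=1$ for $r\ge2$, and $\rho_1=1$. Let $\mathcal E$ be the Hilbert $C_0(Z)\otimes C\phi$-module of pairs
$$(\xi^A,\xi_s)\in C_0(N\times(0,\infty),W)\oplus C_0(Z\times[0,1),V)$$
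such that $\xi_0$ is $\xi^A\otimes1$ extended by zero. Multiplication by $\rho=(\rho_0,\rho_s)$ has $1-\rho^2\in\mathbb K(\mathcal E)$, and
$$\mu^{\rm MF}=[\mathcal E,\rho]\otimes_{C_0(Z)}[D].$$
Kubota defines this module over $X\cup(Y\times[0,\infty))$. Ours is its pullback, so the two products agree by functoriality.

**Chang–Weinberger–Yu.** Let $\mathcal L(Z)$ be the localization algebra on $L^2(Z,S)$. It is the completion of the bounded, uniformly continuous families $(a(t))_{t\ge1}$ of locally compact operators whose propagation is finite and tends to $0$. Let $\mathcal J(Z)$ be the ideal generated by the families supported within distance $o(1)$ of $\{r\ge1\}$. Let $\mathcal L$ and $\mathcal J$ be the corresponding algebras for $M_2=\{r\le2\}$. Inclusion identifies $\mathcal L/\mathcal J$ with $\mathcal L(Z)/\mathcal J(Z)$.

The family $\mathbf F=(\chi_t(D))_t$ is an odd multiplier of $\mathcal L(Z)$ with $1-\mathbf F^2\in\mathcal L(Z)$. Let $[D]_L\in K_0(\mathcal L/\mathcal J)$ be the image of its index. The quotient map
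$$q\colon\ \mathcal C=\{a\in C_0([0,1),\mathcal L):a_0\in\mathcal J\}\longrightarrow C_0((0,1),\mathcal L/\mathcal J)$$
has contractible kernel, so $q_*$ is invertible.

Operators of small propagation lift multiplicatively to coverings. Lift $a_0(t)$ to the $\Lambda$-cover of $N\times[0,2]$ and $a_s(t)$ to the $\Gamma$-cover of $M_2$. As $t\to\infty$, this defines an asymptotic morphism $\mathrm{lift}_t$ from $\mathcal C$ to the mapping cone of the two maximal equivariant Roe algebras. Then
$$\mu^{\rm CWY}=\mathrm{lift}_*\,q_*^{-1}(\beta\otimes[D]_L).$$

The target is identified with $K_{-1}(C\phi)$ by compatible Borel sections of the two covers. These turn the Roe algebras into $\mathbb K\otimes A$ and $\mathbb K\otimes B$, and the map between them into $\text{inclusion}\otimes\phi$. The same sections trivialize $W$ and $V$ measurably. So the cone is the corner of $\mathbb K(\mathcal H)$ over $\{r\le2\}$.

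In these trivializations, lifting multiplies a kernel $a(x,y)$ by the holonomy of the short path from $y$ to $x$. Hence, viewed on $\mathcal H$, *the lift of $a$ is $a\otimes1$ in flat local trivializations*.

**Deeley–Goffeng.** Let $C$ be a bounded self-adjoint operator such that $P_V+C$ is invertible. In [DG] it is a smoothing operator; its existence is needed to define the map and plays no other role here. Let $h(r)$ be a cutoff that vanishes on $M$ and equals $1$ on a neighbourhood of $\{r\ge1\}$. Then $D_V+hC\tau$ is Fredholm, and
$$\mu^{\rm DG}=\psi_*\big(\beta\otimes\operatorname{ind}(D_V+hC\tau)\big)+c .$$
Here $c$ is the class of the homomorphism
$$C_0(\mathbb R)\to\mathbb K(\mathcal N),\qquad f\mapsto\Big(f(P_W),\ f\Big(\frac{P_V+sC}{1-s}\Big)\Big).\tag{3}$$
Representing $\beta$ by the Cayley transform gives the usual expression for $c$ as a pair of unitaries. In [K], the boundary operator is $-P$, and $\beta$ is represented by $-e^{-\pi ix}$, which winds opposite to the Cayley transform. These two signs cancel.

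## 3. One path represents $\mu^{\rm MF}$ and $\mu^{\rm CWY}$

For large $t$ put $F=\chi_t(D)$, $F^V=\chi_t(D_V)$, $F^W=\chi_t(D_W)$ and
$$\mathbf T_t=\big(T(\rho_0,F^W);\ T(\rho_s,F^V)\big).$$
The function $\sigma_0=(1-\rho_0^2)^{1/4}$ is supported in $\{1\le r\le2\}$. So the first operator restricts to $N\times[0,\infty)$, and by (D3)
$$T(\rho_0,F^V)=\big(T(\rho_0,F^W)\otimes1\big)\oplus(-\gamma).$$
By (1) and (D1), $\mathbf T_t$ is both a relative path and a Kasparov cycle on $\mathcal H$. It is continuous in $t$, so its class $[\mathbf T]$ does not depend on $t$.

**Proposition 1.** $\mu^{\rm MF}=[\mathbf T]$.

*Proof.* The tensor product of $\mathcal E$ with $L^2(Z,S)\otimes C\phi$ is $\mathcal H$. Let $G$ be an $F$-connection on it. Put $\theta=\sigma^{1/2}\in\mathbb K(\mathcal E)$ and
$$G'=(\theta_0F^W\theta_0,\ \theta_sF^V\theta_s),$$
which is an operator on $\mathcal H$ by (D3). Since $\mathbf T_t-T(\rho,G)=\theta(G'-\theta G\theta)\theta$, it suffices to show that this difference is compact.

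Suppose $\xi=gv$, with $g$ supported in a small ball and $v$ a flat local section of $V$. By (D3), $F^V\Theta_\xi-\Theta_\xi F$ is the operator $\eta\mapsto[F,g]\eta\otimes v$, which is compact. By linearity and density, it is compact for every $\xi\in C_0(Z,V)$. The same holds for sections of $W$ supported in $\{r\ge1\}$.

Now let $\xi\in\mathcal E$. The components of $G'\Theta_\xi-\theta\Theta_{\theta\xi}F$ are therefore compact. They are continuous in $s$ and vanish at $s=1$, so the operator itself is compact. Also $\theta G\theta\Theta_\xi-\theta\Theta_{\theta\xi}F$ is compact, because $G$ is a connection. Hence $(G'-\theta G\theta)\Theta_\xi$ is compact for every $\xi$. Since $\theta$ is a norm limit of sums of operators $\Theta_\xi\Theta_\eta^*$, the operator $(G'-\theta G\theta)\theta$ is compact. ∎

**Proposition 2.** $\mu^{\rm CWY}=[\mathbf T]$.

*Proof.* Consider the multipliers $T_s=T(\rho_s,\mathbf F)$. By (D1) and (1), $1-T_s^2\in\mathcal L(Z)$. This element is supported where $\sigma_s$ is. So it lies in $\mathcal L$, lies in $\mathcal J$ when $s=0$, and vanishes when $s=1$. Thus $\Phi(f)=(f(T_s))_s$ defines a homomorphism $\Phi\colon C_0(-1,1)\to\mathcal C$.

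The function $\rho_s-(2s-1)$ is supported in $\{r\ge1\}$, so it acts as zero on $\mathcal L/\mathcal J$. Therefore $q\Phi(f)$ is the image of $(f(T(2s-1,\mathbf F)))_s$. By (2),
$$q_*[\Phi]=\beta\otimes[D]_L,\qquad\text{so}\qquad \mu^{\rm CWY}=\mathrm{lift}_*[\Phi].$$

By (D3), the lifts of $\chi_t(D)$ are $F^W$ and $F^V$. Hence, for a polynomial $f$ divisible by $1-x^2$,
$$\mathrm{lift}_t\big((f(T_s))_s\big)=f(\mathbf T_t)\qquad\text{for large }t.$$
These polynomials approximate each $f\in C_0(-1,1)$ uniformly on $[-2,2]$, which contains all the spectra involved. So $\mathrm{lift}_t\circ\Phi$ is asymptotic to the family of homomorphisms $f\mapsto f(\mathbf T_t)$, each of which has class $[\mathbf T]$. ∎

## 4. A lemma on the real line

Fix $t$ so large that Section 3 applies and $h=1$ on $\{r\ge1-1/t\}$. Write $\chi=\chi_t$. Let $\rho\colon\mathbb R\to[-1,1]$ be Lipschitz and constant near each of $\pm\infty$. On $L^2(\mathbb R)^2$ define
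$$Q_\lambda(\rho)=T\big(\rho,\chi(d+\lambda\tau)\big),\qquad\lambda\in\mathbb R .$$
By (D2), this is norm-continuous in $\lambda$.

**Lemma 3.** *Let $\varepsilon>0$.*

*(a) The operators $Q_\lambda(\rho)$ with $|\lambda|\ge\varepsilon$ are invertible, with uniformly bounded inverses.*

*(b) The path $Q_\lambda(\rho_0)$ is Fredholm and has spectral flow $1$. That is, for small $\delta$ the homomorphism*
$$\Phi_Q\colon C_0(-\delta,\delta)\to C_0(-\varepsilon,\varepsilon)\otimes\mathbb K,\qquad f\mapsto\big(f(Q_\lambda(\rho_0))\big)_\lambda$$
*has class $\beta$.*

*Proof.* Put $k(x)=\chi(x)/x$, a strictly positive even continuous function, and $p=-i\partial_r$. Since $(d+\lambda\tau)^2=p^2+\lambda^2$, we have
$$G_\lambda:=\chi(d+\lambda\tau)=(d+\lambda\tau)k_\lambda,\qquad k_\lambda=k\big(\sqrt{p^2+\lambda^2}\big).$$
The operator $k_\lambda$ is positive and injective, and it commutes with $\tau$. Since $\tau$ anticommutes with $d$ and $\gamma$,
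$$\tau Q_\lambda+Q_\lambda\tau=2\lambda\,\sigma k_\lambda\sigma .\tag{4}$$

(a) The commutator $[G_\lambda,\rho]$ has compact support by finite propagation, so it is compact by (D1). For $\lambda\neq0$ we have $G_\lambda^2\ge\chi(\lambda)^2>0$, so $Q_\lambda$ is Fredholm by (1). If $Q_\lambda\xi=0$, then (4) gives $\sigma\xi=0$. Then also $\rho\xi=0$, and so $\xi=(\rho^2+\sigma^4)\xi=0$. Being self-adjoint, $Q_\lambda$ is invertible.

As $|\lambda|\to\infty$, both $G_\lambda$ and $\chi_{\sqrt{|\lambda|}}(d+\lambda\tau)$ approach $\operatorname{sign}(d+\lambda\tau)$ in norm. Hence $G_\lambda^2\to1$, and $[G_\lambda,\rho]\to0$ by (D2). Formula (1), modulo families tending to zero, gives $Q_\lambda^2\to1$. Together with continuity in $\lambda$, this gives the uniform bound.

(b) Now $\rho=\rho_0$. Since $1-\rho^2$ has compact support, every $Q_\lambda$ is Fredholm by (1). By (a) we may take $\varepsilon$ as small as we like. For $|\lambda|\le\varepsilon$ consider
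$$(1-a)Q_\lambda+a(Q_0+\lambda\tau),\qquad 0\le a\le1 .$$
These operators are close to $Q_0$, hence Fredholm. Their anticommutator with $\tau$ is $2\lambda((1-a)\sigma k_\lambda\sigma+a)$, so they remain invertible for $\lambda\ne0$.

We may therefore use the path $Q_0+\lambda\tau$. Its square is $Q_0^2+\lambda^2$, so only $\ker Q_0$ contributes, and the spectral flow is the trace of $\tau$ on $\ker Q_0$. This trace is the index of $Q_0$ as a map from $\{\tau=1\}$ to $\{\tau=-1\}$. Explicitly, it is the index of
$$U=\rho+i\sigma\chi(p)\sigma\quad\text{on }L^2(\mathbb R),$$
which we may compute after complexifying.

Compare $U$ with $U'=(\rho+\partial_r)k(p)$. In the Calkin algebra, $\rho$ and $\chi(p)$ commute and satisfy $(1-\rho^2)(1-\chi(p)^2)=0$. There,
$$(1-a)U+aU'=\rho\,\big(1-a+ak(p)\big)+i\chi(p)\big((1-a)\sigma^2+a\big).$$
For $a>0$, the imaginary part vanishes on the joint spectrum only where $p=0$. At such points $\rho=\pm1$, so the real part is nonzero. Thus the whole segment is Fredholm, and $\operatorname{ind}U=\operatorname{ind}U'$.

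Finally, $k(p)$ is an isomorphism $L^2\to H^1$. The kernel of $\rho+\partial_r\colon H^1\to L^2$ is spanned by $\exp(-\int_0^r\rho)$. Its cokernel is zero, because $\exp(\int_0^r\rho)\notin L^2$. The index is $1$. ∎

## 5. The same path represents $\mu^{\rm DG}$

**Proposition 4.** $[\mathbf T]=c+\psi_*\big(\beta\otimes\operatorname{ind}(D_V+hC\tau)\big)$.

*Proof.* Choose $\varepsilon>0$ such that $[-\varepsilon,\varepsilon]$ misses the spectrum of $P_V+C$. Restrict (3) to $C_0(-\varepsilon,\varepsilon)$. It then vanishes for $s$ near $1$, and we can deform the denominator $1-s$ linearly to $1$. Thus
$$c=[\Phi_P],\qquad \Phi_P(f)=\big(f(P_W),f(P_V+sC)\big),\quad f\in C_0(-\varepsilon,\varepsilon).$$
Put $F_\kappa=\chi(D_V+\kappa hC\tau)$ for $0\le\kappa\le1$. By (D2), this is a norm-continuous path from $F^V$ to the Fredholm operator $F_1$.

*Separation of variables.* The compression of $F_\kappa$ to $\{r\ge1\}$ equals that of the cylinder operator $\chi(d+(P_V+\kappa C)\tau)$. To see this, expand both wave groups in Dyson series in the bounded perturbation. The perturbation preserves supports in $r$. So for times up to $1/t$, every term starting in $\{r\ge1\}$ stays in $\{r\ge1-1/t\}$, where the two series agree.

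The bounded continuous operator-valued function $\lambda\mapsto Q_\lambda(\rho)$ is a multiplier of $C_0(\mathbb R)\otimes\mathbb K$. We may therefore substitute a regular self-adjoint operator for $\lambda$. If $\rho=-1$ on $\{r\le1\}$, we obtain
$$T(\rho,F_\kappa)=Q_{P_V+\kappa C}(\rho)\quad\text{on }\{r\ge1\},\tag{5}$$
and both operators equal $-\gamma$ on the complementary summands. Likewise $T(\rho_0,F^W)=Q_{P_W}(\rho_0)$.

*Deforming the path.* We keep the $A$-component of $\mathbf T_t$ fixed and deform the path $T(\rho_s,F_0)$ relative to its endpoints. Let $\rho(r)$ be continuous, with values in $[-1,1]$, and constant for $r\ge2$. By (1) and (D1), $T(\rho,F_\kappa)$ is Fredholm in each of two cases:

- $\rho=1$ at infinity, because then $(1-\rho^2)(1-F_\kappa^2)$ is compact;
- $\kappa=1$, because $F_1$ is Fredholm.

By the first case, $(s,\kappa)\mapsto T(\rho_s,F_\kappa)$ is a square of Fredholm operators, equal to $\gamma$ along the side $s=1$. So we may first raise $\kappa$ from $0$ to $1$, and then move $\rho_0$ to $1$. By the second case and convexity, we may take any route from $\rho_0$ to $1$. We take the broken line through the constant function $-1$. The path now has three legs:
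$$T(\rho_0,F_0)\ \xrightarrow{\ \ \mathrm I\ \ }\ T(\rho_0,F_1)\ \xrightarrow{\ \ \mathrm{II}\ \ }\ T(-1,F_1)=-\gamma\ \xrightarrow{\ \ \mathrm{III}\ \ }\ T(1,F_1)=\gamma .$$

*Leg II is invertible.* Along it, $\rho=-1$ on $\{r\le1\}$, so (5) applies. The spectrum of $P_V+C$ lies in $\{|\lambda|\ge\varepsilon\}$, so $Q_{P_V+C}(\rho)$ is invertible by Lemma 3(a).

For small $\delta$, the homomorphism attached to the path therefore vanishes along leg II. It is the orthogonal sum of the homomorphisms attached to leg I (with the $A$-component) and to leg III. Hence
$$[\mathbf T]=[\mathrm I]+\psi_*[\mathrm{III}].$$

*Leg I is the boundary term.* By (5), up to summands on which it vanishes, its homomorphism is
$$f\longmapsto\big(f(Q_{P_W}(\rho_0)),\ f(Q_{P_V+\kappa C}(\rho_0))\big)=(\Phi_P\otimes\mathrm{id}_{\mathbb K})(\Phi_Q(f)).$$
By Lemma 3(b), $[\mathrm I]=(\Phi_P)_*\beta=c$.

*Leg III is the interior term.* It is the path $T(2s-1,F_1)$. By (2), its class is $\beta\otimes\operatorname{ind}(D_V+hC\tau)$. ∎

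## 6. Proof of the theorem

Propositions 1, 2 and 4 give
$$\mu_0^{\rm CWY}=\mu_0^{\rm MF}=\mu_0^{\rm DG}=[\mathbf T]$$
on every geometric cycle of degree zero.

In degree $-k$, the maps $\mu^{\rm CWY}$ and $\mu^{\rm DG}$ are defined in [K, §2] by reduction to degree zero. One multiplies the cycle by the torus $\mathbb T^k$ and applies the degree-zero map for $\Lambda\times\mathbb Z^k\to\Gamma\times\mathbb Z^k$. One then pairs with the top-degree class in $KK_{-k}(C^*\mathbb Z^k,\mathbb R)$, which takes the value $1$ on the higher index of $\mathbb T^k$.

The map $\mu^{\rm MF}$ obeys the same rule. Indeed, the relative Mishchenko class of $M\times\mathbb T^k$ is the exterior product of $[\mathcal E,\rho]$ with the Mishchenko class of $\mathbb T^k$, and the Dirac class is also an exterior product. So equality in degree zero gives equality in every degree. ∎

The proof did not use that $\mu^{\rm DG}$ is independent of $C$, or that $\mu^{\rm CWY}$ and $\mu^{\rm DG}$ respect the equivalence relation on geometric cycles. Both facts follow, because $\mu^{\rm MF}$ depends only on the K-homology class.
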